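\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mle}{\widehat f_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{Log-Concave Maximum Likelihood in Polynomial Time\\ via an Elementary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axelrod, Diakonikolas, Sidiropoulos, Stewart and Valiant proved that, given $n$ points in $\R^d$, a log-concave density whose log-likelihood is within $\eps$ of the maximum can be found in randomized time $\poly(n,d,1/\eps)$. Their proof rests on the theory of sampling from convex bodies and estimating their volumes. We give a short, self-contained proof that uses no sampling theorem, no volume algorithm, no isoperimetric inequality and no linear programming. We replace tent functions by their Lipschitz envelopes, and show that a simple random walk started at the origin yields an approximate subgradient of the resulting log-partition function. The walk is analyzed in the same way as gradient descent, by telescoping its squared distance to a reference point. Here the reference point is a second, stationary walk.
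\end{abstract}

\section{Introduction}

We study maximum likelihood estimation over the following class.

\begin{definition}[Log-concave Density]
The class $\cF_d$ consists of the probability densities $f$ on $\R^d$ for which $\ln f:\R^d\to[-\infty,\infty)$ is concave and upper semi-continuous.
\end{definition}

This class contains the Gaussians, the exponential distributions and the uniform distributions on convex bodies, and its maximum likelihood estimator (MLE) requires no tuning parameters. Axelrod, Diakonikolas, Sidiropoulos, Stewart and Valiant~\cite{ADSSV} showed that the MLE can be approximated in polynomial time in every dimension. The hard step in their proof is to approximate a subgradient of the objective. For this they call on the algorithms of Kannan, Lov\'asz and Simonovits~\cite{KLS} for sampling and volume estimation, whose analysis is long and deep. We ask:
\begin{center}
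\emph{Can the tractability of the log-concave MLE be proved in a few pages from first principles?}
\end{center}

\subsection{Our Results and Techniques}

\begin{definition}[Log-concave MLE]
For points $X_1,\dots,X_n\in\R^d$, let $\ell(f)=\sum_{i=1}^n\ln f(X_i)$. The log-concave MLE $\mle$ is the maximizer of $\ell$ over $\cF_d$.
\end{definition}

The MLE exists precisely when the points affinely span $\R^d$~\cite{CSS,DSSc}; otherwise $\ell$ is unbounded. We assume that it exists, so $n\ge2$, and we assume nothing else about the points. We give a new proof of the main theorem of~\cite{ADSSV}.

\begin{theorem}[Main Result]\label{thm:main}
There is a randomized algorithm that, given $X_1,\dots,X_n\in\R^d$ and $\eps,\tau\in(0,1)$, runs in time $\poly(n,d,1/\eps,\log(1/\tau))$ and returns a succinct description of a density $h^*\in\cF_d$ which, with probability at least $1-\tau$, satisfies $\ell(h^*)\ge\ell(\mle)-\eps$.
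\end{theorem}

The description is the same as in~\cite{ADSSV}: a vector of $n$ heights specifying a tent density. As the inputs are real, time counts operations on real numbers, including square roots and draws of uniform and Gaussian variables. The bound does not depend on the scale or conditioning of the points. Beyond calculus and basic convexity, the proof uses only the Azuma--Hoeffding inequality. Appendix~\ref{app}, which is not needed for the theorem, shows that the same tools suffice to normalize the output and sample from it.

\paragraph{Technical Overview.}
As in~\cite{ADSSV}, we run stochastic subgradient ascent on the heights of a tent function. The difference lies in how subgradients are obtained.

First, we replace the tent function by a concave Lipschitz function $\phi$ defined on all of $\R^d$. This changes the objective very little, and a random walk no longer meets a boundary.

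Second, we observe that subgradient ascent does not need a sample from the density proportional to $e^\phi$. Let $\phi^*$ be the function corresponding to the MLE. All that is needed is a random point $Z$ with
\begin{equation}\label{eq:goal}
\E\big[\phi^*(Z)-\phi(Z)\big]\le\ln\int e^{\phi^*}-\ln\int e^{\phi}+\text{(small error)}.
\end{equation}
We obtain $Z$ from a walk with tiny steps that slightly favors moves increasing $\phi$. In the analysis, we drive a second walk with the same randomness, chosen to be exactly stationary for a \emph{different} concave function $\theta$. By concavity, the expected squared distance between the walks drops whenever $\theta-\phi$ is larger on average along the first walk than along the second. A squared distance cannot drop below zero, so this bounds $\E[\theta(Z)-\phi(Z)]$. Letting $\theta$ run along the segment from $\phi$ to $\phi^*$ and integrating gives~\eqref{eq:goal}.

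\subsection{Related Work}

Cule, Samworth and Stewart~\cite{CSS} introduced the formulation of the multivariate MLE through tent functions. The paper~\cite{ADSSV} merges the independent works~\cite{AV,DSS}. We take our outer loop from these three papers: the log-partition objective, the restriction to a bounded set of heights, and the use of convex-combination weights as stochastic subgradients. The sampler of~\cite{ADSSV} slices the density into superlevel sets, estimates their volumes, samples from them, and applies rejection sampling. None of these steps appears here. One could instead quote a general log-concave sampling theorem such as~\cite{LV}, but that would move the hard step into the citation. Later algorithms of Chen, Mazumder and Samworth~\cite{CMS} are aimed at practical performance, and their bounds involve constants exponential in $d$.

Several ingredients of our argument are known. Bubley, Dyer and Jerrum~\cite{BDJ} showed that coupling can replace conductance in the analysis of sampling from a convex body. Replacing a hard boundary by a rapidly decaying log-concave function goes back to Applegate and Kannan~\cite{AK}, and our envelope is the classical one of McShane~\cite{McS}. Coupling through shared noise, combined with convexity, is standard for Langevin algorithms; see Dalalyan~\cite{Dal} and, for nonsmooth potentials, Lehec~\cite{Leh}. Closest in spirit is the work of Durmus, Majewski and Miasojedow~\cite{DMM}, who analyze Langevin algorithms by telescoping a squared Wasserstein distance, using the theory of gradient flows. We also use Barker's acceptance rule~\cite{Bar} and the spherical gradient formula of Flaxman, Kalai and McMahan~\cite{FKM}. Perturbing $\phi$ toward $\phi^*$ is in the spirit of Minty's trick for monotone operators. Our contribution is the comparison of two walks with different potentials (Lemma~\ref{lem:coupling}) and its use to obtain subgradients without proving that any chain mixes.

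\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\Delta$ for the probability simplex in $\R^n$, and $w=(1/n,\dots,1/n)$. The matrix $X$ has columns $X_1,\dots,X_n$, and $S=\{X\alpha:\alpha\in\Delta\}$ is their convex hull. For a function $\phi$ on $\R^d$, let $\Lambda(\phi)=\ln\int e^\phi$, and let $\pi_\phi$ be the density $e^{\phi-\Lambda(\phi)}$. We fix
\begin{equation}\label{eq:par}
\eta=\frac{\eps}{5n},\qquad R=2nd,\qquad Y=[0,R]^n,\qquad \lambda=(R+d)\Big(1+\frac1\eta\Big),\qquad L=n\lambda .
\end{equation}
Since $\eta\le1/10$, we have $L\ge\max\{nR,100\}$.

\medskip\noindent\textbf{Tent Densities.}
The \emph{tent function} with heights $y\in\R^n$ is
\[
h_y(x)=\max\{\ip{\alpha}{y}:\alpha\in\Delta,\ X\alpha=x\},
\]
with value $-\infty$ outside $S$. It is the least concave function with $h_y(X_i)\ge y_i$ for all $i$. The \emph{tent density} is $p_y=\pi_{h_y}\in\cF_d$.

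\medskip\noindent\textbf{Normalization.}
An invertible affine change of coordinates shifts all log-likelihoods by the same constant and preserves the heights of tent functions. After centering and whitening the points, we may therefore assume that $\sum_iX_i=0$ and $XX^\top=I$. Then
\begin{equation}\label{eq:round}
\{|x|\le1/n\}\subseteq S\subseteq\{|x|\le1\}.
\end{equation}
Indeed, $X_iX_i^\top\preceq I$ gives $|X_i|\le1$. If $|x|\le1/n$, then $x=\sum_i(1/n+\ip{x}{X_i})X_i$ is a convex combination.

\medskip\noindent\textbf{Two Standard Inequalities.}

\begin{fact}[Projected ascent~\cite{Zin}]\label{fact:ogd}
Let $K$ be a compact convex set of diameter at most $D$, with Euclidean projection $\Pi_K$. Let $g_1,\dots,g_N$ be any vectors of norm at most $G$. Let $v_1\in K$ and $v_{k+1}=\Pi_K(v_k+\rho g_k)$, where $\rho=D/(G\sqrt N)$. Then $\frac1N\sum_k\ip{g_k}{v-v_k}\le DG/\sqrt N$ for every $v\in K$.
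\end{fact}
\begin{proof}
Sum the inequalities $|v_{k+1}-v|^2\le|v_k-v|^2-2\rho\ip{g_k}{v-v_k}+\rho^2G^2$.
\end{proof}

\begin{fact}[Azuma--Hoeffding~\cite{Azu}]\label{fact:azuma}
The average of $N$ martingale differences, each of absolute value at most $c$, exceeds $\eta$ with probability at most $\exp(-N\eta^2/(2c^2))$.
\end{fact}

\section{A Lipschitz Convex Program}\label{sec:program}

We turn the constraint $X\alpha=x$ in the definition of $h_y$ into a penalty. For $y\in Y$, define
\[
q_y(x,\alpha)=\ip{\alpha}{y}-L|x-X\alpha|,\qquad \phi_y(x)=\max_{\alpha\in\Delta}q_y(x,\alpha),\qquad F(y)=\ip{w}{y}-\Lambda(\phi_y).
\]
Our program is to maximize $F$ over $Y$. Let $\cC$ be the set of concave $L$-Lipschitz functions $\phi:\R^d\to\R$ such that
\[
-L|x|\le\phi(x)\le2L-L|x|\qquad\text{for all }x.
\]
Note that $\cC$ is convex.

\begin{lemma}[Lipschitz Tents]\label{lem:env}
The function $F$ is concave on $Y$, and the following hold for every $y\in Y$.
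\begin{enumerate}
\item[(a)] $\phi_y\in\cC$ and $\phi_y\ge h_y$. In particular, $\ell(p_y)/n\ge F(y)$.
\item[(b)] $\Lambda(\phi_y)\le\Lambda(h_y)+\eta$.
\item[(c)] Given $x$ and $\kappa>0$, we can find $\alpha\in\Delta$ with $q_y(x,\alpha)\ge\phi_y(x)-\kappa$ in deterministic time $\poly(n,d,L,1/\kappa)$.
\end{enumerate}
\end{lemma}

Algorithm~\ref{alg:main} solves this program. Its subroutine \textsc{Walk} is given in Section~\ref{sec:walk}, and evaluates $\phi_y$ by means of part~(c).

\begin{algorithm}[ht]
\caption{\textsc{LogConcaveMLE}$(X_1,\dots,X_n,\eps,\tau)$}\label{alg:main}
\begin{algorithmic}
\State $N\gets\lceil8R^2(n+\ln(1/\tau))/\eta^2\rceil$;\quad $\rho\gets R\sqrt n/(2\sqrt N)$;\quad $m\gets\lceil160\,dL^4/\eta^2\rceil$;\quad $y^1\gets0$
\For{$k=1,\dots,N$}
  \State $Z^k\gets\textsc{Walk}(\phi_{y^k},m)$
  \State find $\alpha^k\in\Delta$ with $q_{y^k}(Z^k,\alpha^k)\ge\phi_{y^k}(Z^k)-\eta$ \Comment{Lemma~\ref{lem:env}(c)}
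  \State $y^{k+1}\gets\Pi_Y\big(y^k+\rho(w-\alpha^k)\big)$ \Comment{clip each coordinate to $[0,R]$}
\EndFor
\State \Return $\bar y=\frac1N\sum_{k=1}^Ny^k$, which describes $h^*=p_{\bar y}$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
For each $x$, the map $y\mapsto\phi_y(x)$ is a maximum of affine functions. By H\"older's inequality $\Lambda(\phi_y)$ is convex in $y$, so $F$ is concave.

(a) The function $q_y$ is jointly concave in $(x,\alpha)$ and $L$-Lipschitz in $x$, so $\phi_y$ is concave and $L$-Lipschitz. Taking $\alpha=w$ gives $\phi_y(x)\ge-L|x|$. The upper bound follows from $\ip{\alpha}{y}\le R\le L$ and $|X\alpha|\le1$. Restricting to $X\alpha=x$ gives $\phi_y\ge h_y$. Hence $\ell(p_y)/n\ge\ip wy-\Lambda(h_y)\ge F(y)$.

(b) Fix $x$ and a maximizer $\alpha$, and put $r=|x-X\alpha|$. For $t>nr$, the point $v=(x-X\alpha)/t$ lies in $S$ by~\eqref{eq:round}, and $\frac{x}{1+t}=\frac1{1+t}X\alpha+\frac t{1+t}v$. Since $h_y$ is concave and $0\le h_y\le R$ on $S$,
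\[
\ip{\alpha}{y}\le(1+t)\,h_y\Big(\frac x{1+t}\Big)\le h_y\Big(\frac x{1+t}\Big)+Rt .
\]
Writing $e^{-Lr}=\int_{nr}^\infty\lambda e^{-\lambda t}\dd t$, we get
\[
e^{\phi_y(x)}\le\int_0^\infty\lambda e^{-(\lambda-R)t}\,e^{h_y(x/(1+t))}\dd t .
\]
Integrate over $x$ and use $(1+t)^d\le e^{dt}$. This gives $\int e^{\phi_y}\le\frac{\lambda}{\lambda-R-d}\int e^{h_y}=(1+\eta)\int e^{h_y}$.

(c) The concave function $q_y(x,\cdot)$ has explicit supergradients $y+LX^\top u$ with $|u|\le1$. Their norm is at most $R\sqrt n+L\le2L$. Apply Fact~\ref{fact:ogd} on $\Delta$ for $\lceil16L^2/\kappa^2\rceil$ steps and average the iterates. Projection onto $\Delta$ is done by sorting.
\end{proof}

\section{Algorithm and Detailed Analysis}

\subsection{Stochastic Subgradient Method}

The analysis of Algorithm~\ref{alg:main} needs two more lemmas. The first says that $Y$ is large enough.

\begin{lemma}[Bounded Heights]\label{lem:box}
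There is $y^*\in Y$ with $F(y^*)\ge\ell(\mle)/n-\eta$.
\end{lemma}
\begin{proof}
Write $f=\mle$. All $f(X_i)$ are positive, because $f$ does at least as well as the uniform density on $S$. Let $M=f(X_j)$ be the largest of these values. Log-concavity gives $\sqrt{Mf(x)}\le f((x+X_j)/2)$, so $\int\sqrt f\le2^d/\sqrt M$. Comparing $f$ with the log-concave density proportional to $\sqrt f$ yields
\[
\ell(f)\ge\tfrac12\ell(f)+\tfrac n2\ln M-nd\ln2,\qquad\text{so}\qquad\sum_i\ln\frac{M}{f(X_i)}\le2nd\ln2\le R .
\]
Every term of this sum is nonnegative. So with $c=\min_i\ln f(X_i)$, the heights $y^*_i=\ln f(X_i)-c$ lie in $[0,R]$. By concavity $h_{y^*}\le\ln f-c$, and thus $\Lambda(h_{y^*})\le-c$. Lemma~\ref{lem:env}(b) now gives $F(y^*)\ge\ip w{y^*}+c-\eta=\ell(f)/n-\eta$.
\end{proof}

The second is inequality~\eqref{eq:goal}. It is proved in Section~\ref{sec:walk}.

\begin{lemma}[Subgradient Inequality]\label{lem:subgrad}
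Let $\phi\in\cC$, $\beta\in(0,1)$ and $m=\lceil160\,dL^4/\beta^2\rceil$. The output $Z$ of $\textsc{Walk}(\phi,m)$ satisfies
\[
\E[\phi^*(Z)-\phi(Z)]\le\Lambda(\phi^*)-\Lambda(\phi)+\beta\qquad\text{for every }\phi^*\in\cC .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $y^*$ from Lemma~\ref{lem:box}. Let $\xi_k=\ip{w-\alpha^k}{y^*-y^k}$, and let $\E_k$ denote expectation given the first $k-1$ iterations, which determine $y^k$. By the choice of $\alpha^k$,
\[
\ip{\alpha^k}{y^*-y^k}=q_{y^*}(Z^k,\alpha^k)-q_{y^k}(Z^k,\alpha^k)\le\phi_{y^*}(Z^k)-\phi_{y^k}(Z^k)+\eta .
\]
Applying $\E_k$ and Lemma~\ref{lem:subgrad} with $\beta=\eta$, we obtain
\begin{equation}\label{eq:gap}
F(y^*)-F(y^k)\le\E_k\xi_k+2\eta .
\end{equation}
Fact~\ref{fact:ogd}, with $D=R\sqrt n$ and $G=2$, gives $\frac1N\sum_k\xi_k\le\eta$. The martingale differences $\E_k\xi_k-\xi_k=\ip{\alpha^k-\E_k\alpha^k}{y^*-y^k}$ have absolute value at most $2R$. By Fact~\ref{fact:azuma}, their average is at most $\eta$ with probability at least $1-\tau$. On this event, averaging~\eqref{eq:gap} and using the concavity of $F$ gives
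\[
\ell(p_{\bar y})/n\ge F(\bar y)\ge F(y^*)-4\eta\ge\ell(\mle)/n-5\eta .
\]
Since $5n\eta=\eps$, this is the required accuracy. Each of the $N$ iterations makes $O(m^5)$ calls to Lemma~\ref{lem:env}(c), all with $\kappa\ge m^{-6}$. Both $N$ and $m$ are $\poly(n,d,1/\eps,\log(1/\tau))$, so the running time is as claimed.
\end{proof}

\subsection{The Random Walk}\label{sec:walk}

\begin{algorithm}[ht]
\caption{\textsc{Walk}$(\phi,m)$}\label{alg:walk}
\begin{algorithmic}
\State $\delta\gets m^{-2}$;\quad $T\gets m^5$;\quad $x_0\gets0$;\quad let $\widetilde\phi$ evaluate $\phi$ to within $\delta^3$
\For{$t=0,\dots,T-1$}
  \State draw $u_t$ uniformly from the unit sphere of $\R^d$, and $U_t$ uniformly from $[0,1]$
  \State $a_t\gets\frac12+\frac14\big(\widetilde\phi(x_t+\delta u_t)-\widetilde\phi(x_t)\big)$
  \State $x_{t+1}\gets x_t+\delta u_t\,\one\{U_t\le a_t\}$
\EndFor
\State \Return $Z=x_t$, for $t$ drawn uniformly from $\{0,\dots,T-1\}$
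\end{algorithmic}
\end{algorithm}

The next lemma is the heart of the proof. It holds for an arbitrary $L\ge1$.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $\phi,\theta:\R^d\to\R$ be concave and $L$-Lipschitz, with $e^\theta$ integrable and $\E_{z\sim\pi_\theta}|z|^2\le L^2$. Put $\psi=\theta-\phi$. For every integer $m\ge2L$, the output $Z$ of $\textsc{Walk}(\phi,m)$ satisfies
\[
\E\,\psi(Z)\le\E_{\pi_\theta}\psi+10\,dL^3/m .
\]
\end{lemma}

\begin{proof}
\emph{A stationary companion.} Draw $z_0\sim\pi_\theta$ independently of the algorithm. Using the algorithm's $u_t$ and $U_t$, set
\[
z_{t+1}=z_t+\delta u_t\,\one\{U_t\le b_t\},\qquad b_t=\frac{\pi_\theta(z_t+\delta u_t)}{\pi_\theta(z_t)+\pi_\theta(z_t+\delta u_t)} .
\]
The flow $\pi_\theta(z)\pi_\theta(z')/(\pi_\theta(z)+\pi_\theta(z'))$ from $z$ to $z'=z+\delta u$ is symmetric in $z$ and $z'$, and $u$ has the same law as $-u$. So this chain is reversible, and $z_t\sim\pi_\theta$ for every $t$.

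\emph{One step.} Condition on $x=x_t$ and $z=z_t$, and drop the index $t$ from $u,U,a,b$. We have $b=1/(1+e^{-s})$ for $s=\theta(z+\delta u)-\theta(z)$. Since $\big|\frac1{1+e^{-s}}-\frac12-\frac s4\big|\le\frac{|s|^3}{48}$,
\begin{equation}\label{eq:ab}
a-b=\tfrac14\big(\phi(x+\delta u)-\phi(x)\big)-\tfrac14\big(\theta(z+\delta u)-\theta(z)\big)+\zeta,
\end{equation}
where $|\zeta|\le\delta^3/2+(L\delta)^3/48\le(L\delta)^3$. As $L\delta\le1/4$, we have $a\in[0,1]$ and $|a-b|\le L\delta$. Exactly one of the two walks moves with probability $|a-b|$. Expanding the square therefore gives
\begin{equation}\label{eq:square}
\E|x_{t+1}-z_{t+1}|^2\le|x-z|^2+2\delta\,\ip{\E[(a-b)u]}{x-z}+L\delta^3 .
\end{equation}

Let $\bar\phi(x)$ be the average of $\phi$ over the ball of radius $\delta$ around $x$, and define $\bar\theta$ likewise. These functions are concave, differentiable, and within $L\delta$ of $\phi$ and $\theta$. By the divergence theorem, $\E[\phi(x+\delta u)\,u]=\frac\delta d\nabla\bar\phi(x)$, and similarly for $\theta$. Since $\E u=0$, equation~\eqref{eq:ab} yields
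\[
\E[(a-b)u]=\frac{\delta}{4d}\big(\nabla\bar\phi(x)-\nabla\bar\theta(z)\big)+\E[\zeta u].
\]
By concavity,
\[
\ip{\nabla\bar\phi(x)-\nabla\bar\theta(z)}{x-z}\le\bar\phi(x)-\bar\phi(z)+\bar\theta(z)-\bar\theta(x)\le\psi(z)-\psi(x)+4L\delta .
\]

\emph{Telescoping.} Substitute the last two displays into~\eqref{eq:square} and remove the conditioning. The distance $|x_t-z_t|$ changes by at most $\delta$ per step, so $\E|x_t-z_t|\le L+T\delta$. Thus $V_t=\E|x_t-z_t|^2$ satisfies
\[
V_{t+1}-V_t\le\frac{\delta^2}{2d}\big(\E_{\pi_\theta}\psi-\E\,\psi(x_t)+4L\delta\big)+2L^3\delta^4(L+T\delta)+L\delta^3 .
\]
Sum over $t<T$, use $V_0\le L^2$ and $V_T\ge0$, and divide by $T\delta^2/(2d)$:
\[
\E\,\psi(Z)-\E_{\pi_\theta}\psi\le\frac{2dL^2}{T\delta^2}+(4+2d)L\delta+4dL^3\delta^2(L+T\delta).
\]
With $\delta=m^{-2}$, $T=m^5$ and $m\ge2L\ge2$, the three terms are at most $2$, $3$ and $5$ times $dL^3/m$, respectively.
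\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subgrad}]
We first check the moment condition of Lemma~\ref{lem:coupling} for every $\theta\in\cC$. The bounds defining $\cC$ give
\[
\E_{\pi_\theta}e^{L|z|/2}\le\frac{e^{2L}\int e^{-L|z|/2}\dd z}{\int e^{-L|z|}\dd z}=2^de^{2L}\le e^{3L}.
\]
By Jensen's inequality,
\begin{equation}\label{eq:moment}
\E_{\pi_\theta}|z|^2\le\E_{\pi_\theta}e^{|z|}\le e^6\le L^2 .
\end{equation}

Now let $\psi=\phi^*-\phi$, so that $|\psi|\le2L$, and let $\gamma=10\,dL^3/m$. For $s\in(0,1]$, apply Lemma~\ref{lem:coupling} to $\phi$ and $\theta_s=\phi+s\psi\in\cC$, and divide by $s$. Together with the trivial bound $4L$, this gives
\[
\E\,\psi(Z)-\E_{\pi_{\theta_s}}\psi\le\min\{\gamma/s,\,4L\}\le2\sqrt{\gamma L/s}.
\]
The law of $Z$ does not depend on $s$, and $\E_{\pi_{\theta_s}}\psi=\frac{\mathrm d}{\mathrm ds}\Lambda(\theta_s)$. Integrating over $s$, we conclude that
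\[
\E\,\psi(Z)-\big(\Lambda(\phi^*)-\Lambda(\phi)\big)\le4\sqrt{\gamma L}\le\beta .\qedhere
\]
\end{proof}

\section{Conclusions}

Theorem~\ref{thm:main} follows from convexity and two telescoping sums of squared distances, one for the heights and one for the walk. We chose the parameters to keep the proof short. The resulting polynomial has very high degree, and we claim no improvement in running time over~\cite{ADSSV}. Our method does not address the question, raised there, of whether the dependence on $1/\eps$ can be made polylogarithmic.

\appendix

\section{Evaluating and Sampling the Output}\label{app}

A remark after the main theorem of~\cite{ADSSV} adds that the output density can be evaluated and sampled efficiently. We recover this too. The value $h_y(x)$ is given by a linear program, as it is there, so for evaluation only the normalizing constant is at issue. In this appendix $\eta\in(0,1/10]$ is a new accuracy parameter, and $\lambda$ and $L$ are defined from it by~\eqref{eq:par}. Lemmas~\ref{lem:env} and~\ref{lem:subgrad} hold for any such $\eta$.

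\begin{proposition}
Given $y\in Y$, in time $\poly(n,d,1/\eta,\log(1/\tau))$ we can
\begin{enumerate}
\item[(1)] estimate $\Lambda(h_y)$ to within $O(\eta)$, with probability at least $1-\tau$;
\item[(2)] draw a point whose law is within total variation distance $7\eta$ of $p_y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use path sampling~\cite{GM}. Let $\psi(x)=\phi_y(x)+L|x|\in[0,2L]$ and $J=\lceil2L/\eta\rceil$. For $0\le j\le J$, let $\theta_j(x)=-L|x|+(j/J)\psi(x)$ and $\Lambda_j=\Lambda(\theta_j)$. Each $\theta_j$ lies in $\cC$, and $0\le\Lambda_{j+1}-\Lambda_j\le\eta$. The value $\Lambda_0$ has a closed form, and $\Lambda_J$ is within $\eta$ of $\Lambda(h_y)$ by Lemma~\ref{lem:env}.

For $0<j<J$, let $Z_j$ be the output of the walk for $\theta_j$. Lemma~\ref{lem:subgrad}, with $\beta=\eta/J$ and $\phi^*=\theta_{j\pm1}$, gives
\[
\Lambda_j-\Lambda_{j-1}-\beta\le\E\,\psi(Z_j)/J\le\Lambda_{j+1}-\Lambda_j+\beta .
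\]
Hence $\frac1J\sum_{0<j<J}\E\,\psi(Z_j)$ is within $2\eta$ of $\Lambda_J-\Lambda_0$. By Fact~\ref{fact:azuma} and a union bound, polynomially many independent runs estimate all these expectations to within $O(\eta)$.

(2) Let $r(x)=\sqrt{1+|x|^2}-1$. This function is convex and $1$-Lipschitz, with $0\le r\le1$ on $S$ and $\nabla^2r\succeq I/12$ on $\{|x|\le2\}$. Let $Z$ be the output of the walk for $\phi=\phi_y-\eta r$. We return $Z+\sigma g$, where $g$ is an independent standard Gaussian vector and $\sigma=\eta/(L\sqrt d)$.

Fix a smooth radial cutoff $\chi$, with values in $[0,1]$, that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. For a Borel set $B$, put $f(x)=\chi(x)\Pr[x+\sigma g\in B]$. The gradient of $f$ and the operator norm of its Hessian are bounded by $C/\sigma^2$, for an absolute constant $C\ge1$. So for $s=\eta\sigma^2/(12C)$, the function $\theta=\phi-sf$ is concave and $(L+1)$-Lipschitz, and $h_y-2\eta\le\theta\le\phi_y$. By Lemma~\ref{lem:env}(b),
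\[
e^{-3\eta}p_y\le\pi_\theta\le e^{3\eta}\pi_{\phi_y}.
\]
By~\eqref{eq:moment}, the second moment of $\pi_\theta$ is at most $2e^6\le L^2$. Apply Lemma~\ref{lem:coupling} with $L+1$ in place of $L$ and $m=\lceil10\,d(L+1)^3/(s\eta)\rceil$. For an independent $W\sim p_y$, it gives
\[
\Pr[Z+\sigma g\in B]\ge\E f(Z)\ge\E_{\pi_\theta}f-\eta\ge\Pr[W+\sigma g\in B]-4\eta .
\]
Since $B$ is arbitrary, $Z+\sigma g$ is within $4\eta$ of $W+\sigma g$ in total variation.

Finally, $p_y$ is within $\eta$ of $\pi_{\phi_y}$ in total variation, because $\pi_{\phi_y}\ge e^{-\eta}p_y$. Translating $\pi_{\phi_y}$ by $v$ moves it by at most $L|v|$, because $\phi_y$ is $L$-Lipschitz. As $L\sigma\,\E|g|\le\eta$, the law of $W+\sigma g$ is within $3\eta$ of $p_y$.
\end{proof}

\end{document}
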